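\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\newtheorem{cor}[thr]{Corollary}
\newtheorem{claim}[thr]{Claim}
\newtheorem{prob}[thr]{Problem}

\theoremstyle{remark}
\newtheorem{remr}[thr]{Remark}

\numberwithin{equation}{section}

\def\Mat{\operatorname{Mat}}
\def\lm{\operatorname{lm}}
\def\A{\mathcal{A}}
\def\W{\mathcal{W}}

\begin{document}

\title[Commuting graphs of unbounded diameter]{Operator rings with commuting \\ graphs of unbounded diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{05C25, 05C12, 47A65, 47B07}
\keywords{Commuting graph, commutant, compact operator, Lomonosov chain}

\begin{abstract}
The commuting graph of a Banach space $X$ has the non-scalar bounded operators on $X$ as vertices, and its edges join commuting operators. We prove that, if $X$ is separable and infinite-dimensional, then every countable graph is a retract of this graph. In particular, the commuting graph is disconnected, and the component of the finite-rank operators has infinite diameter. Every distance to the finite-rank operators, finite or infinite, is attained by a compact operator. On a Hilbert space, every distance to the compact operators is attained as well.
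\end{abstract}

\maketitle

\section{Introduction}

How long can a shortest chain of commuting non-central elements be? Giudici and Parker~\cite{GiPa} showed that there is no universal bound for finite groups. For matrix rings, the answer is six. Akbari, Mohammadian, Radjavi, and Raja~\cite{AMRP} proved that the commuting graph of $\Mat_n(\mathbb{F})$, if connected, has diameter at most six; Shitov~\cite{Shitov} constructed a field for which this value is attained, and $p$-adic examples were found later~\cite{Morrison}. Over the real and complex numbers, the diameter is four for all $n\geqslant3$, see~\cite{AMRP, GOT, Miguel}. Here we answer the same question in infinite dimensions. Let $X$ be a Banach space over $\mathbb{K}\in\{\mathbb{R},\mathbb{C}\}$, and let $\Gamma(X)$ be the graph whose vertices are the non-scalar bounded operators on $X$, two distinct operators being adjacent if they commute. If $X$ is infinite-dimensional, then any two finite-rank operators commute with a common rank-one operator. So the non-zero finite-rank operators lie in one connected component, which we call \textit{principal}.

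The graph $\Gamma(H)$ of a complex Hilbert space $H$ was studied by Ambrozie, Bra\v{c}i\v{c}, Kuzma, and M\"uller~\cite{ABKM}. They proved that it has diameter two if $H$ is non-separable. In the separable infinite-dimensional case, they constructed a component that is a clique, and they connected normal operators, partial isometries, and several other classes to the rank-one operators. Distances in $\Gamma(X)$ also arise from Lomonosov's theorem~\cite{Lom}: on an infinite-dimensional complex space, an operator within distance two of a non-zero compact operator has a non-trivial closed invariant subspace. The first operators at distance greater than two from the non-zero compact operators on $H$ were found in~\cite{HNRR}. Szczepanski~\cite{Sz} showed that their distance is exactly three, and that it is infinite for the example of~\cite{ABKM}. Troitsky~\cite{Tro} had shown that the distance is three for one of Read's operators without invariant subspaces. We know of no earlier example in which this distance is finite and greater than three. For compact operators, the following question was left open.

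\begin{prob}\cite[Section~4]{Sz}\label{ProbSz}
Is every non-zero compact quasinilpotent operator on a Banach space within distance two of a rank-one operator?
\end{prob}

We show that the distances in $\Gamma(X)$ obey no bound, and that they reproduce the distances of any countable graph. Graphs are simple, possibly disconnected, and the word \textit{countable} includes the finite case. We write $d_G$ for the distance in a graph $G$.

\begin{thr}\label{ThrMain}
Let $X$ be a separable infinite-dimensional Banach space, $G$ a countable graph with at least two vertices, and $s$ a vertex of $G$. There are vertices $T_v$ of $\Gamma(X)$, indexed by the vertices $v$ of $G$, and a map $r$ from the vertices of $\Gamma(X)$ to those of $G$ such that

\noindent (1) $r(T_v)=v$, and $T_uT_v=T_vT_u$ whenever $u$ and $v$ are adjacent;

\noindent (2) if $A$ and $B$ commute, then $r(A)$ and $r(B)$ are equal or adjacent;

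\noindent (3) the distance from $T_v$ to the set of non-zero finite-rank operators is $d_G(v,s)+1$.

\noindent The operators $T_v$ can be chosen to be nuclear and quasinilpotent. If $X$ has a complemented subspace isomorphic to $c_0$ or to $\ell_p$ with $1\leqslant p<\infty$, then they can be chosen, instead, so that (3) holds for the set of non-zero compact operators as well.
\end{thr}

Conditions (1) and (2) say that $G$ is a \textit{retract} of $\Gamma(X)$. They imply that the distance between $T_u$ and $T_v$ is exactly $d_G(u,v)$.

\begin{cor}\label{CorMain}
Let $X$ be a separable infinite-dimensional Banach space, and let $N$ be a positive integer or $\infty$.

\noindent (1) The principal component of $\Gamma(X)$ contains an isometric copy of every connected countable graph. In particular, its diameter is infinite.

\noindent (2) Some nuclear quasinilpotent operator is at distance exactly $N$ from the non-zero finite-rank operators. In particular, $\Gamma(X)$ is disconnected.

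\noindent (3) If $X$ has a complemented subspace isomorphic to $c_0$ or $\ell_p$, as a Hilbert space does, then some operator is at distance exactly $N$ from the non-zero compact operators.
\end{cor}

Thus Problem~\ref{ProbSz} has a negative answer on every separable infinite-dimensional space, and the answer stays negative if chains of arbitrary length are allowed.

In Section~2, we associate with $G$ an algebra of formal series and a module over it. In Section~3, we realize $X$ as a subspace of this module and derive the above results from a claim, which says that an operator commuting with a suitable series is itself a series. Section~4 contains the proof of the claim. The only results that we use without proof are standard facts about Banach spaces.

\section{The algebra}

We list the vertices of $G$ as $x_1=s,x_2,x_3,\ldots$, call them \textit{letters}, and set $\deg x_i=i$. For every pair $i\leqslant j$ such that $x_i$ and $x_j$ are not adjacent (this includes $i=j$), let $p_{ij}$ be the operation that erases all letters of a word except $x_i$ and $x_j$. We identify two words if they have the same image under every $p_{ij}$, and we call the resulting classes \textit{monomials}. They form a monoid in which adjacent letters commute. The number of occurrences of a letter in a monomial is well defined, hence so is the degree, and there are finitely many monomials of each degree.

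Let us arrange the operations $p_{ij}$ in a sequence, and order words first by length and then lexicographically. For distinct monomials $m,m'$, we write $m<m'$ if either $\deg m<\deg m'$, or the degrees are equal and $p(m)$ precedes $p(m')$ for the first operation $p$ that distinguishes $m$ from $m'$. This is a total order in which every non-empty set has a least element. Since every $p_{ij}$ respects products, $m<m'$ implies $tm<tm'$ and $mt<m't$ for all monomials $t$. In particular, the monoid is cancellative.

\begin{lem}\label{LemWords}
Let $m,m'$ be commuting monomials. If a letter $u$ occurs in $m$ but not in $m'$, then $u$ is adjacent to every letter $v$ that occurs in $m'$.
\end{lem}

\begin{proof}
Otherwise, we can erase all letters except $u$ and $v$. This gives an equality of words $tv^k=v^kt$, where $k\geqslant1$ and $t$ contains $u$. The first occurrences of $u$ on the two sides are in different positions, a contradiction.
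\end{proof}

Let $\A$ be the set of all formal sums $a=\sum a(m)\,m$, where $a(m)\in\mathbb{K}$ and $m$ runs over the monomials that contain $s$ at most once. We multiply these \textit{series} in the natural way, discarding the monomials that contain $s$ more than once. This makes $\A$ an associative unital algebra with $s^2=0$. From now on, we consider only the monomials that belong to $\A$. Finite sums are called \textit{polynomials}, and $\A_d$ denotes the ideal of series that have no terms of degree less than $d$. For $a\neq0$, the \textit{leading monomial} $\lm(a)$ is the least $m$ with $a(m)\neq0$, and the corresponding coefficient is the \textit{leading coefficient}.

\begin{lem}\label{LemLead}
Let $a,b$ be non-zero series. If at least one of $\lm(a)$, $\lm(b)$ does not contain $s$, then $\lm(ab)=\lm(a)\lm(b)$, and the leading coefficient of $ab$ is the product of those of $a$ and $b$.
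\end{lem}

\begin{proof}
The monomial $\lm(a)\lm(b)$ is not discarded, and the product of any other pair of monomials occurring in $a$ and $b$ is larger.
\end{proof}

For a non-scalar series $a$, we define $r(a)$ as the letter of smallest index occurring in $\lm(a-a(1))$. We say that $a$ is \textit{regular} if it is non-scalar and $r(a)\neq s$. The latter condition means that $\lm(a-a(1))$ does not contain $s$.

\begin{lem}\label{LemRetr}
If a regular series $a$ commutes with a non-scalar series $b$, then $r(a)$ and $r(b)$ are equal or adjacent.
\end{lem}

\begin{proof}
We can assume that $a(1)=b(1)=0$. By Lemma~\ref{LemLead}, the monomials $\lm(a)$ and $\lm(b)$ commute. If $r(a)\neq r(b)$, then the one of these letters that has the smaller index occurs in only one of the two monomials, and Lemma~\ref{LemWords} applies.
\end{proof}

Now we consider the left $\A$-module $\W=\A\oplus\A$ and its submodules $\W_d=\A_d\oplus\A_d$. An element of $\W$ is \textit{polynomial} if both its coordinates are. Let $\Phi$ be the countable set of module homomorphisms $\W\to\A$ which send $(y,z)$ to
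$$y,\qquad z,\qquad z-y,\qquad z-yv,$$
where $v$ runs over the letters. Each of them maps $\W_d$ into $\A_d$.

\begin{lem}\label{LemKer}
Let $B$ be a $\mathbb{K}$-linear map from the polynomial elements of $\W$ to $\W$. Assume that $\varphi(w)=0$ implies $\varphi(Bw)=0$, for all $\varphi\in\Phi$ and all polynomial $w$. Then there is $b\in\A$ such that $Bw=bw$ for all polynomial $w$.
\end{lem}

\begin{proof}
The first two homomorphisms show that $B(y,z)=(\beta(y),\gamma(z))$ for some linear maps $\beta,\gamma$. Applying the assumption to $(y,y)$, we get $\beta=\gamma$. Applying it to $(y,yv)$, we get $\beta(yv)=\beta(y)v$ for every letter $v$. Hence $\beta(y)=\beta(1)y$.
\end{proof}

Our next task is to cut $\W$ into finite-dimensional blocks adapted to $\Phi$. We fix a sequence $\varphi_1,\varphi_2,\ldots$ in which every element of $\Phi$ appears infinitely often, and we set $d_j=j!-1$. Note that $d_1=0$ and $d_{j+1}/d_j\to\infty$. For $j\geqslant1$, we define
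$$R_{2j-2}=\W_{d_j},\qquad R_{2j-1}=\{w\in\W_{d_j}:\ \varphi_j(w)\in\A_{d_{j+1}}\},$$
and we obtain a chain of submodules $\W=R_0\supset R_1\supset R_2\supset\ldots$

Let $E_j$ be the span of the monomials $m$ with $d_j\leqslant\deg m<d_{j+1}$. This space is non-zero because it contains a power of $x_2$. Let $\tau_j:\A\to E_j$ be the map that deletes all terms of other degrees. One of the two coordinate embeddings $\A\to\W$ is a right inverse of $\varphi_j$; we denote such an embedding by $\sigma_j$. We set
$$N_{2j-1}=\sigma_j(E_j),\qquad N_{2j}=(E_j\oplus E_j)\cap R_{2j-1}.$$
The map $\tau_j\varphi_j:E_j\oplus E_j\to E_j$ has right inverse $\sigma_j$ and kernel $N_{2j}$. Therefore, $E_j\oplus E_j=N_{2j-1}\oplus N_{2j}$, and $R_{k-1}=N_k\oplus R_k$ for all $k$. Every $w\in\W$ is uniquely written as a formal sum $w_1+w_2+\ldots$ with $w_k\in N_k$. This sum is finite if and only if $w$ is polynomial, and $w\in R_k$ if and only if $w_1=\ldots=w_k=0$. We also have
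\begin{equation}\label{eqComp}
w_{2j-1}=\sigma_j\tau_j\varphi_j(w)\quad\mbox{for all $w\in\W_{d_j}$,}
\end{equation}
since $w-\sigma_j\tau_j\varphi_j(w)$ belongs to $R_{2j-1}$.

For $a\in\A$, we define $[a]_{lk}:N_k\to N_l$ by $[a]_{lk}w=(aw)_l$. Since the $R_k$ are submodules, these blocks vanish for $l<k$, and
$$(aw)_l=[a]_{l1}w_1+\ldots+[a]_{ll}w_l\quad\mbox{for all $w\in\W$.}$$
If $l\leqslant 2j$, then $[a]_{lk}$ depends only on the class of $a$ modulo $\A_{d_{j+1}}$. In particular, for a fixed $l$, only finitely many letters $v$ have a non-zero block $[v]_{lk}$.

\begin{lem}\label{LemBlocks}
(1) Every $N_k$ has a basis in which the maps $[v]_{kk}$, for all letters $v$, are strictly lower triangular.

\noindent (2) If $k=2j-1$, then $[a]_{kk}\sigma_j(y)=\sigma_j\tau_j(ay)$ for all $a\in\A$ and $y\in E_j$.

\noindent (3) For every monomial $m$ and all sufficiently large $j$, there are monomials $t,t'\in E_j$ such that the coefficient of $t'$ in $at$ equals $a(m)$ for all $a\in\A$.
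\end{lem}

\begin{proof}
The map $[a]_{kk}$ describes the action of $a$ on the module $Q=R_{k-1}/R_k$. The chain $Q\supset\A_1Q\supset\A_2Q\supset\ldots$ reaches zero, and every letter maps each of its terms into the next one. This proves (1), and (2) follows from~\eqref{eqComp}. To prove (3), we take the least power $t$ of $x_2$ with $\deg t\geqslant d_j$, and $t'=mt$. Then $\deg t'\leqslant\deg m+d_j+1$, which is less than $d_{j+1}$ for large $j$. The coefficient of $mt$ in $at$ is $a(m)$ by cancellation.
\end{proof}

By the last two assertions, a given coefficient of $a$ can be read off from $[a]_{kk}$ for every large odd $k$.

\section{The operators}

We prove the two versions of Theorem~\ref{ThrMain} together. In the \textit{first version}, $X$ is an arbitrary separable infinite-dimensional space. In the \textit{second version}, we have $X=Z\oplus Y$ with $Z$ isomorphic to $c_0$ or $\ell_p$. Since $Z\cong Z\oplus Z$, we can assume that $Y$ is infinite-dimensional. We fix a basis of $Z$ equivalent to the standard one and call its elements \textit{unit vectors}.

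We need the theorem of Markushevich~\cite[Proposition~1.f.3]{LT}: a separable infinite-dimensional Banach space has a sequence of vectors $e_i$ with dense linear span and a sequence of bounded functionals $e_i^*$ that separate points, such that $e_i^*(e_j)$ is $1$ for $i=j$ and $0$ otherwise. We write $\nu$ for the nuclear norm. It is finite on finite-rank operators, and a series of such operators with summable nuclear norms converges in the operator norm to a nuclear, hence compact, operator.

\begin{lem}\label{LemFrame}
There are bounded finite-rank projections $P_k$ on $X$, linear bijections $\iota_k:N_k\to P_kX$, and bounded operators $D_v$ on $X$ such that

\noindent (1) $P_kP_l=0$ for $k\neq l$, the ranges of the $P_k$ span a dense subspace, and their kernels have zero intersection;

\noindent (2) $D_v\iota_k=\iota_k[v]_{kk}$ for every letter $v$ and every $k$;

\noindent (3) in the first version, every $D_v$ is nuclear;

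\noindent (4) in the second version, the vectors $\iota_{2j-1}\sigma_j(m)$, where $m$ runs over the monomials of $E_j$, are unit vectors, and $P_{2j-1}$ is the corresponding coordinate projection of $Z$, extended by zero on $Y$.
\end{lem}

\begin{proof}
In the first version, we split a Markushevich system of $X$ into consecutive groups of sizes $\dim N_1,\dim N_2,\ldots$, and define $P_k$ as the sum of the operators $e_i^*(\cdot)e_i$ over the $k$th group. Then (1) holds. Let $f_1,\ldots,f_q$ be a basis of $N_k$ as in Lemma~\ref{LemBlocks}(1), and let $g_1,\ldots,g_q$ be the vectors of the $k$th group. We set $\iota_kf_i=\eta^ig_i$ with $\eta>0$. By strict triangularity, the matrix of $\iota_k[v]_{kk}\iota_k^{-1}$ in the basis $(g_i)$ tends to zero as $\eta\to0$. Only finitely many of the maps $[v]_{kk}$ are non-zero, so we can choose $\eta$, depending on $k$, such that
$$\nu\left(\iota_k[v]_{kk}\iota_k^{-1}P_k\right)\leqslant2^{-k}\quad\mbox{for all letters $v$.}$$
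We define $D_v$ as the sum of these operators over all $k$.

In the second version, we apply this construction to the space $Y$ and the even $k$. For odd $k$, we split the unit vectors into consecutive groups of the required sizes, and define $\iota_k$ and $P_k$ as in (4). By Lemma~\ref{LemBlocks}(2) and cancellation, the rule (2) sends every unit vector to a unit vector or to zero, and no two of them go to the same unit vector. So it defines a bounded operator on $Z$, and $D_v$ is the direct sum of the operators obtained on $Z$ and $Y$.
\end{proof}

We fix these data and equip $N_k$ with the norm $|w|=\|\iota_kw\|$. The only remaining parameters of the construction are positive numbers $\varepsilon_1,\varepsilon_2,\ldots$ Given such numbers, we identify a vector $\xi\in X$ with the element $w\in\W$ whose components are
$$w_k=\varepsilon_k^{-1}\iota_k^{-1}P_k\xi.$$
By Lemma~\ref{LemFrame}(1), this makes $X$ a linear subspace of $\W$. An element $w\in N_k$ corresponds to the vector $\varepsilon_k\iota_kw$, so the polynomial elements form a dense subspace of $X$. For all $w\in X$ and all $k$, we have
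\begin{equation}\label{eqNorm}
\frac{\varepsilon_k|w_k|}{\|P_k\|}\leqslant\|w\|\leqslant\sum_{l=1}^\infty\varepsilon_l|w_l|.
\end{equation}
Indeed, $\|P_lw\|=\varepsilon_l|w_l|$. If the sum on the right is finite, then $\sum P_lw$ converges to a vector that has the same image as $w$ under every $P_k$, that is, to $w$.

A series $a$ is called \textit{bounded} if the left multiplication by $a$ restricts to a bounded operator on $X$. This operator determines $a$, since it sends $(1,0)$ to $(a,0)$. So we can regard the bounded series as a unital algebra of operators on $X$, and $\|a\|$ will denote the operator norm.

\begin{remr}\label{RemDense}
If a bounded operator $B$ satisfies $Bw=bw$ for all polynomial $w$, then $b$ is a bounded series and $B=b$. In fact, both $(Bw)_l$ and $(bw)_l$ depend continuously on $w\in X$, the latter being a linear function of $w_1,\ldots,w_l$.
\end{remr}

\begin{claim}\label{ClaRigid}
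The numbers $\varepsilon_k$ can be chosen so that

\noindent (1) every letter $v$ is a bounded series, and the operator $v-D_v$ is nuclear;

\noindent (2) every bounded operator on $X$ that commutes with some regular bounded series is itself a bounded series.
\end{claim}

We postpone the proof to Section~4. In the rest of this section, the numbers $\varepsilon_k$ are as in the claim.

\begin{lem}\label{LemLarge}
A non-zero bounded series $b$ has infinite rank. In the second version, it is not compact.
\end{lem}

\begin{proof}
The vectors $b(x_2^n,0)$ are linearly independent, since the series $bx_2^n$ have distinct leading monomials by Lemma~\ref{LemLead}.

Now consider the second version, and choose $m$ with $b(m)\neq0$. We have $P_kb\,\iota_k=\iota_k[b]_{kk}$, where $b$ on the left is an operator on $X$. By Lemma~\ref{LemBlocks}(2,3), for every large $j$ there are unit vectors $g_j,h_j$ in the range of $P_{2j-1}$ such that $h_j^*(bg_j)=b(m)$. Here $h_j^*$ is the coordinate functional of $h_j$, extended by zero on $Y$. The functionals $h_j^*$ are uniformly bounded and tend to zero pointwise, so they tend to zero uniformly on compact sets. The vectors $g_j$ form a bounded sequence, and hence $b$ is not compact.
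\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThrMain}]
Let $T_v$ be the bounded series $v$. The map $r$ has been defined on non-scalar series, and we set $r(B)=s$ for all other vertices $B$ of $\Gamma(X)$. Assertion (1) is clear.

Let $A$ and $B$ be commuting vertices. If $r(A)=r(B)=s$, there is nothing to prove, so we assume $r(A)\neq s$. Then $A$ is a regular series, and $B$ is a series by Claim~\ref{ClaRigid}. Now Lemma~\ref{LemRetr} gives assertion (2).

Let $f(y,z)$ be the constant term of $y$; this is a bounded functional on $X$. The rank-one operator $F(w)=f(w)\,(s,0)$ satisfies $FT_s=T_sF=0$. So the distance from $T_v$ to $F$ is at most $d_G(v,s)+1$. Conversely, suppose
$$T_v=B_0\leftrightarrow B_1\leftrightarrow\ldots\leftrightarrow B_n$$
is a path in $\Gamma(X)$ such that $B_n$ has finite rank or, in the second version, is compact. By Lemma~\ref{LemLarge}, $B_n$ is not a series. Hence $n\geqslant1$, and $B_{n-1}$ is not a regular series by Claim~\ref{ClaRigid}. This means that $r(B_{n-1})=s$, and (2) implies $n-1\geqslant d_G(v,s)$. We have proved (3) in both versions.

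In the first version, $T_v$ is nuclear by Lemma~\ref{LemFrame}(3) and Claim~\ref{ClaRigid}(1). For $\lambda\neq0$, the series $v-\lambda$ is invertible in $\A$, so it acts injectively on $\W$. If $\mathbb{K}=\mathbb{R}$, the same is true for complex $\lambda$ after complexification. Thus $T_v$ is a compact operator without non-zero eigenvalues, and so it is quasinilpotent.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorMain}]
If $G$ is connected, then all $T_v$ lie in the principal component, which gives (1). For (2) and (3), we take $G$ to be the disjoint union of an infinite path starting at $s$ and a single vertex.
\end{proof}

The construction also controls some components completely. The next statement extends the clique example of~\cite{ABKM} to compact operators and to all separable spaces of infinite dimension.

\begin{cor}\label{CorClique}
Every separable infinite-dimensional Banach space $X$ carries a non-zero nuclear operator $T$ such that all non-scalar operators commuting with $T$ have the same commutant as $T$. The graph $\Gamma(X)$ has components of diameters $1$, $2$, and $\infty$.
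\end{cor}

\begin{proof}
We work in the first version. Let $C$ be a component of $G$ that does not contain $s$, and let $\A_C$ be the algebra of series in the letters of $C$. Suppose that a non-scalar bounded series $a\in\A_C$ commutes with an operator $B$; we can assume $a(1)=0$. Since $a$ is regular, $B$ is a series $b$. Deleting all monomials that contain a letter outside $C$ is a homomorphism $\A\to\A_C$, so the image $b'$ of $b$ commutes with $a$. If $b\neq b'$, then $\lm(b-b')$ commutes with $\lm(a)$ by Lemma~\ref{LemLead} and contains a letter outside $C$. This contradicts Lemma~\ref{LemWords}, so $b\in\A_C$.

Therefore, the component of $T_v$ lies in $\A_C$ for every $v\in C$. If $C=\{v\}$, then $\A_C$ is commutative, and we can take $T=T_v$. If $C$ is a path on three vertices, then its middle vertex is central in $\A_C$ and its ends do not commute, so the component has diameter two. The principal component has infinite diameter.
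\end{proof}

\section{Proof of Claim~\ref{ClaRigid}}

We will choose the numbers $\varepsilon_k$ to decrease very quickly. Then the condition $\varphi(w)=0$ can be recognized from the decay of $\|a^nw\|$, and an operator commuting with $a$ has to preserve it. A single choice must work for all regular bounded series $a$, while the set of bounded series itself depends on this choice. The following lemma removes the circularity.

\begin{lem}\label{LemCoef}
There are numbers $\kappa(m)$, independent of $\varepsilon_1,\varepsilon_2,\ldots$, such that $|a(m)|\leqslant\kappa(m)\|a\|$ for every bounded series $a$ and every monomial $m$.
\end{lem}

\begin{proof}
For $w\in N_k$, the inequalities~\eqref{eqNorm} give
$$\varepsilon_k\left|[a]_{kk}w\right|\leqslant\|P_k\|\,\|aw\|\leqslant\|P_k\|\,\|a\|\,\varepsilon_k|w|.$$
The factor $\varepsilon_k$ cancels, so the norm of $[a]_{kk}$ on $(N_k,|\cdot|)$ is at most $\|P_k\|\,\|a\|$. By Lemma~\ref{LemBlocks}(2,3), there is an odd $k$ for which $a(m)$ is an entry, in a position independent of $a$, of the matrix of $[a]_{kk}$ in a fixed basis.
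\end{proof}

Let $\Omega$ be the set of all series $a$ with $|a(m)|\leqslant\kappa(m)$ for every $m$. It does not depend on the numbers $\varepsilon_k$, and it contains all bounded series of norm at most one for any choice of these numbers. We define
$$K_l=\sup\left\{|(a^nw)_l|:\ a\in\Omega,\ \ 0\leqslant n\leqslant d_l,\ \ w\in N_1\cup\ldots\cup N_l,\ \ |w|\leqslant1\right\}.$$
This supremum is finite because, for a given $n$, the component $(a^nw)_l$ is linear in $w$ and depends polynomially on finitely many coefficients of $a$. Since $E_j$ is finite-dimensional, there is also $\delta_j>0$ such that
\begin{equation}\label{eqDelta}
|\sigma_j(y)|\geqslant\delta_j|y(m)|\quad\mbox{for all $y\in E_j$ and all monomials $m$.}
\end{equation}
The numbers $K_l$ and $\delta_j$ do not depend on $\varepsilon_1,\varepsilon_2,\ldots$ either.

Now we set $\varepsilon_1=1$. If $\varepsilon_1,\ldots,\varepsilon_{l-1}$ have been chosen, we take $\varepsilon_l>0$ so small that
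\begin{equation}\label{eqEps1}
\frac{\varepsilon_l}{\varepsilon_k}\,\nu\left(\iota_l[v]_{lk}\iota_k^{-1}P_k\right)\leqslant2^{-l}\quad\mbox{for all $k<l$ and all letters $v$,}
\end{equation}
\begin{equation}\label{eqEps2}
\varepsilon_lK_l\leqslant2^{-l}\,\frac{\delta_j\varepsilon_k}{j^{d_j}\|P_k\|}\quad\mbox{for all odd $k=2j-1<l$.}
\end{equation}
This is possible because only finitely many of the blocks in~\eqref{eqEps1} are non-zero.

\begin{proof}[Proof of Claim~\ref{ClaRigid}]
1. By~\eqref{eqEps1}, the operator
$$S_v=\sum_{k<l}\frac{\varepsilon_l}{\varepsilon_k}\,\iota_l[v]_{lk}\iota_k^{-1}P_k$$
is well defined and nuclear. An element $w\in N_k$ is the vector $\varepsilon_k\iota_kw$ of $X$, and $D_v+S_v$ sends it to $\sum_{l\geqslant k}\varepsilon_l\iota_l[v]_{lk}w$. The components of this vector are those of $vw$. By Remark~\ref{RemDense}, the series $v$ is bounded and equals $D_v+S_v$.

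2. Let $B$ be a bounded operator commuting with a regular bounded series $a$. After subtracting a scalar and rescaling, we can assume that $a(1)=0$ and $\|a\|\leqslant1$. Then $a\in\Omega\cap\A_1$, and $\lm(a)$ does not contain $s$. Let $\varphi\in\Phi$, and let $w$ be a polynomial element with $\varphi(w)=0$. By Lemma~\ref{LemKer} and Remark~\ref{RemDense}, it suffices to show that the series $y=\varphi(Bw)$ is zero.

Suppose $y\neq0$, and let $\alpha$ and $\beta$ be the leading coefficients of $a$ and $y$. Let $C=\sum_i|w_i|$, which is a finite sum. We consider an index $j$ with $\varphi_j=\varphi$, and we write $k=2j-1$ and $n=d_j$. We take $j$ so large that $w\in N_1\oplus\ldots\oplus N_k$ and
\begin{equation}\label{eqDeg}
n\deg\lm(a)+\deg\lm(y)<d_{j+1},
\end{equation}
which is possible since $d_{j+1}/d_j\to\infty$. Note that $a^n\in\A_{d_j}$, so both $a^nw$ and $a^nBw$ belong to $\W_{d_j}$.

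We have $\varphi_j(a^nw)=a^n\varphi(w)=0$, so $a^nw\in R_k$, and the first $k$ components of $a^nw$ vanish. For $l>k$, we have $n\leqslant d_l$ and hence $|(a^nw)_l|\leqslant CK_l$. Now~\eqref{eqNorm} and~\eqref{eqEps2} imply
\begin{equation}\label{eqUpper}
\|a^nw\|\leqslant C\sum_{l>k}\varepsilon_lK_l\leqslant\frac{C}{j^n}\cdot\frac{\delta_j\varepsilon_k}{\|P_k\|}.
\end{equation}

On the other hand, $\varphi_j(a^nBw)=a^ny$. By Lemma~\ref{LemLead}, this series has leading monomial $\lm(a)^n\lm(y)$ and leading coefficient $\alpha^n\beta$. The degree of this monomial is at least $d_j$, so it lies in $E_j$ by~\eqref{eqDeg}. It follows from~\eqref{eqComp} and~\eqref{eqDelta} that $|(a^nBw)_k|\geqslant\delta_j|\alpha|^n|\beta|$, and then~\eqref{eqNorm} gives
\begin{equation}\label{eqLower}
\|a^nBw\|\geqslant|\alpha|^n|\beta|\cdot\frac{\delta_j\varepsilon_k}{\|P_k\|}.
\end{equation}

Since $B$ commutes with $a$, we have $\|a^nBw\|\leqslant\|B\|\,\|a^nw\|$. Comparing~\eqref{eqUpper} with~\eqref{eqLower}, we get
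$$(j|\alpha|)^{d_j}\leqslant\frac{C\|B\|}{|\beta|}.$$
The right-hand side does not depend on $j$, and there are arbitrarily large $j$ with $\varphi_j=\varphi$. This contradiction shows that $y=0$.
\end{proof}

This finishes the proof of Theorem~\ref{ThrMain} and its corollaries. The assumptions of the theorem cannot be dropped. As recalled in Section~1, the diameter of $\Gamma(X)$ is four if $3\leqslant\dim X<\infty$, and it is two for non-separable complex Hilbert spaces. The statement on compact operators fails for the space of Argyros and Haydon~\cite{AH}, on which every operator is a scalar plus a compact operator. Finally, a separability argument shows that $G$ has to be restricted in size.

\begin{remr}
If $X$ is separable, then there is no uncountable family of pairs of operators $(A_i,B_i)$ such that $A_iB_j=B_jA_i$ exactly when $i\neq j$. So some uncountable graphs are not even induced subgraphs of $\Gamma(X)$. Indeed, after passing to an uncountable subfamily, we find $\xi\in X$ and $M>0$ such that $\|A_i\|,\|B_i\|\leqslant M$ and $\|(A_iB_i-B_iA_i)\xi\|\geqslant1/M$ for all $i$. Since $X^3$ is separable, the triples $(A_i\xi,B_i\xi,B_iA_i\xi)$ corresponding to distinct indices $i,j$ can be arbitrarily close. This contradicts the identity
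$$(A_iB_i-B_iA_i)\xi=A_i(B_i-B_j)\xi+B_j(A_i-A_j)\xi+(B_jA_j-B_iA_i)\xi.$$
\end{remr}

We do not know whether $\Gamma(X)$, for separable infinite-dimensional $X$, can have a component of finite diameter greater than two.

\bigskip

Several ingredients of the construction have earlier sources. Commutants that consist of power series appear in the example of~\cite{ABKM}, and the strategy of testing a commuting chain inside one controlled subring is familiar from~\cite{Shitov}. Lemma~\ref{LemKer} is the classical method of describing an algebra by distinguished subspaces~\cite{Brenner}, and our use of it is modelled on Corner's realization of rings as endomorphism rings~\cite{Corner}. Partially commutative monoids are known to be orderable~\cite{DT}, and Lemma~\ref{LemRetr} has an analogue for right-angled Artin groups, see~\cite{KK}.

\end{document}
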